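\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\mathsf D}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Rough solutions of the Euler-Korteweg equations on $\T^d$\\
and global well posedness on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
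\maketitle

\begin{abstract}
We prove that the irrotational Euler-Korteweg system on $\T^d$, with any smooth positive capillarity, is locally well posed in $H^s\times H^s$ for $s>(d+3)/2$ if $d\ge2$, and for $s>3/2$ if $d=1$. The known threshold was $2+d/2$. In dimension one the existence time depends only on the $H^1$ norm of the datum and on its distance from vacuum. Hence a solution can break down only if the density approaches zero or infinity. This gives global well posedness near every stable constant state and, for a class of capillarities, for all data.
\end{abstract}

\section{Introduction}

The Euler-Korteweg (EK) system describes a compressible inviscid fluid with internal capillarity. We study it on $\T^d:=(\R/2\pi\Z)^d$ for potential flows. The density $\rho>0$ and the velocity potential $\phi$ then solve
\begin{equation}\label{EK}
\begin{cases}
\pa_t\rho+\dv(\rho\nabla\phi)=0\\
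\pa_t\phi+\frac12|\nabla\phi|^2+g(\rho)=K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\,,
\end{cases}
\end{equation}
where $g$ and $K>0$ are smooth functions on $(0,\infty)$. Up to a Galilean transformation this covers all irrotational flows, and all flows if $d=1$. Smooth solutions conserve the mass $\int\rho\,dx$ and the energy
\[
E:=\int_{\T^d}\tfrac12\rho|\nabla\phi|^2+\tfrac12K(\rho)|\nabla\rho|^2+G(\rho)\,dx\,,\qquad G':=g\,.
\]

On $\R^d$, Benzoni-Gavage, Danchin and Descombes \cite{BDD} proved local well posedness for density and velocity in $H^s\times H^{s-1}$, $s>2+d/2$. Berti, Maspero and Murgante \cite{BMM} proved it for \eqref{EK} on $\T^d$, with $(\rho,\phi)\in H^s\times H^s$ and the same range of $s$. To our knowledge this threshold has not been lowered for general $K$; see the recent accounts in \cite{KTY} and, for related quasi-linear Schr\"odinger equations on tori, in \cite{CGIS}. Ifrim and Tataru \cite{IT1,IT2} reached much lower regularity for quasi-linear Schr\"odinger flows, but on $\R^d$ and with cubic nonlinearities, whereas \eqref{EK} is quadratic.

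Global smooth solutions were obtained by Audiard and Haspot \cite{AH} for small localized data on $\R^d$, $d\ge3$. In dimension one, the global results for the Cauchy problem that we know concern capillarities which make the system semilinear: $K=c/\rho$, by the Madelung transform, and $K=c\rho^{-5}$, in Lagrangian coordinates (Bona-Sachs \cite{BSa}).

\smallskip
We lower the threshold of \cite{BMM} by half a derivative if $d\geq2$ and by one derivative if $d=1$. By a \emph{solution of class $H^s$} we mean one which is continuous in time with values in $H^s$, is $C^1$ with values in $H^{s-2}$, and has positive density. Set
\[
s_1:=\tfrac32\,,\qquad s_d:=\tfrac{d+3}2\quad\text{for } d\ge2\,.
\]

\begin{theorem}{\bf (Local existence on $\T^d$)}\label{thm:local}
Let $s\ge s_0>s_d$ and let $(\rho_0,\phi_0)\in H^s(\T^d,\R)^2$ with $\rho_0>0$. There is $T=T(\|(\rho_0,\phi_0)\|_{s_0},\min\rho_0)>0$ such that \eqref{EK} has a unique solution of class $H^s$ on $[-T,T]$ with datum $(\rho_0,\phi_0)$. The solution map is defined and continuous from an $H^s$-neighborhood of $(\rho_0,\phi_0)$ to $C^0([-T,T],H^s\times H^s)$.
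\end{theorem}

On the circle, the conserved energy controls the existence time.

\begin{theorem}{\bf (Continuation on $\T$)}\label{thm:cont}
Let $d=1$ and $s>3/2$. In Theorem \ref{thm:local} one can take $T=T(\|(\rho_0,\phi_0)\|_{1},\min\rho_0)$. If the maximal forward existence time $T^*$ is finite, then
\begin{equation}\label{blow}
\sup_{0\le t<T^*}\big(\|\rho(t)\|_{L^\infty}+\|1/\rho(t)\|_{L^\infty}\big)=+\infty\,.
\end{equation}
\end{theorem}

\begin{corollary}{\bf (Global existence on $\T$)}\label{cor:global}
Let $d=1$ and $s>3/2$. The solution of Theorem \ref{thm:local} exists for all $t\in\R$ in each of the following cases.
\begin{itemize}
\item[(i)] $K(\rho_*)+g'(\rho_*)>0$ for some $\rho_*>0$, and $\|\rho_0-\rho_*\|_1+\|\pa_x\phi_0\|_0\le\e_0(K,g,\rho_*)$.
\item[(ii)] The datum is arbitrary, $G(r)\ge-C(1+r)$ for some $C$, and
\[
\int_0^1\sqrt{K(r)}\,dr=\int_1^\infty\sqrt{K(r)(r+|G(r)|)}\,dr=+\infty\,.
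\]
\end{itemize}
\end{corollary}

Case (i) needs no smallness in $H^s$. Case (ii) includes $K=\rho^{-\alpha}$, $g=\rho^{\beta-1}$ with $\beta>1$ and $2\le\alpha\le\beta+2$. The alternative \eqref{blow} does occur. If $K=1/(4\rho)$ and $g=0$, then $\sqrt\rho\,e^{i\phi}=1+ie^{-it/2}\cos x$ defines a smooth solution on $[0,\pi)$ whose density vanishes at $t=x=\pi$.

We do not know whether the exponents $s_d$ are optimal. The range $s>1+d/2$, which makes the velocity bounded, is reached here only for $d=1$. We leave it open for $d\ge2$, and we also leave open well posedness in the energy space $H^1$ for $d=1$.

\smallskip
We now describe the proofs and their sources. As in \cite{BDD}, we write \eqref{EK} as a quasi-linear Schr\"odinger equation, and use weighted energies. For $d\ge2$ we show that every solution of class $H^s$ belongs to $L^2_tC^{2+\e}_x$. This uses Strichartz estimates on frequency dependent time intervals, in the manner of Bahouri-Chemin \cite{BC}, Staffilani-Tataru \cite{ST} and Burq-G\'erard-Tzvetkov \cite{BGT}. The equation allows the metric to be frozen on each interval, so that an estimate of Blair-Smith-Sogge \cite{BSS} applies.

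For $d=1$ we flatten the metric by a change of space and time variables, a device familiar from quasi-linear KAM theory \cite{BBM}. A gauge transform of Hayashi-Ozawa type \cite{HO} then removes the quadratic terms. The resulting cubic equation still loses a derivative, because of a nonlocal drift. We estimate its energy flux across the frequency $N$ on time intervals of length $1/N$ or less, as in \cite{IKT}, by bilinear $L^2$ bounds (compare \cite{OT,IT1}) and a normal form. The key point is that the drift produces no resonant interaction among waves of equal velocity. For this reason the flux can be bounded with constants that depend only on the energy and on the range of the density.

\smallskip
Since $(\rho,-\phi)(-t)$ solves \eqref{EK} whenever $(\rho,\phi)(t)$ does, we only consider $t\geq0$. The norm of $H^r(\T^d)$ is $\|\ \|_r$, and $C^r$ is the H\"older space. We write $\Pi_0f$ for the average of $f$ and, on $\T$, $\pa^{-1}f$ for the zero-average primitive of $f-\Pi_0f$. Implicit constants may always depend on $d,K,g$ and on the regularity exponents.

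\section{Functional setting and commutator estimates}

Let $\Lambda:=(1-\Delta)^{1/2}$. Fix a smooth radial $\chi:\R^d\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\nu>0$ let $P_{\le\nu}$ be the Fourier multiplier with symbol $\chi(\xi/\nu)$. For dyadic $\lambda\in\{1,2,4,\dots\}$ put $P_1:=P_{\le1}$, $P_\lambda:=P_{\le\lambda}-P_{\le\lambda/2}$ if $\lambda\geq2$, and
\[
f_\lambda:=P_\lambda f\,,\qquad f_{\le\mu}:=\sum_{\lambda\le\mu}f_\lambda\,,\qquad f_{>\mu}:=f-f_{\le\mu}\,.
\]
The \emph{spectrum} of a function is the support of its spatial Fourier transform. For $r_0>d/2$ we have
\begin{equation}\label{prod}
\|fv\|_r\lesssim\|f\|_{r_0}\|v\|_r\ \ (|r|\le r_0)\,,\qquad
\|fv\|_r\lesssim\|f\|_{r_0}\|v\|_r+\|f\|_r\|v\|_{r_0}\ \ (r\ge r_0)\,.
\end{equation}
We use freely the Moser estimates: if $F$ is smooth and $f$ takes values in a fixed compact interval, then $\|F(f)\|_X\lesssim1+\|f\|_X$ for $X=H^r$ or $C^r$, $r>0$, and $f\mapsto F(f)$ is Lipschitz on bounded sets of $H^{r_0}$. We also recall that
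\begin{equation}\label{comm0}
\|[P_\lambda,f]v\|_0\lesssim\lambda^{-1}\|\nabla f\|_{L^\infty}\|v\|_0\,.
\end{equation}

The following estimates are of Kato-Ponce type. We include the proofs.

\begin{lemma}{\bf (Commutators)}
Let $r\ge2$, $\e\in(0,1)$, and let $s\geq2$ with $s>1+d/2$. For functions $f,v$ and vector fields $z$,
\begin{align}
\|\Lambda^r(fv)-f\Lambda^rv+r\nabla f\cdot\nabla\Lambda^{r-2}v\|_0&\lesssim\|f\|_{C^{2+\e}}\|v\|_{r-2}+\|f\|_r\|v\|_{C^\e}\,,\label{comm1}\\
\|\tfrac12\Lambda^r(z\cdot z)-z\cdot\Lambda^rz\|_0&\lesssim\|z\|_{C^{1+\e}}\|z\|_{r-1}\,,\label{comm2}\\
\|[P_\lambda,f]v\|_0&\lesssim\lambda^{1-s}\|f\|_s\|v\|_{s-2}\,.\label{comm3}
\end{align}
If $d=1$ and $r_0>1/2$, then
\begin{equation}\label{comm4}
\|[\Lambda^r,f]v'\|_0\lesssim
\begin{cases}\|f'\|_{r_0}\|v\|_r&\text{if }|r|\le r_0\,,\\
\|f'\|_{r_0}\|v\|_r+\|f'\|_r\|v\|_{r_0}&\text{if }r\ge r_0\,.\end{cases}
\end{equation}
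\end{lemma}

\begin{proof}
In \eqref{comm1} consider first the pair $(f_{\le\mu/16},v_\mu)$. All terms have frequency $\sim\mu$, where $\Lambda^r$ is a convolution with a kernel $k$ such that $\int|y|^j|k|\lesssim\mu^{r-j}$. Taylor's formula at second order gives the bound $\mu^{r-2}\|\nabla^2f\|_{L^\infty}\|v_\mu\|_0$, and these contributions are almost orthogonal. For the pair $(f_{>\mu/16},v_\mu)$ each of the three terms is $O(\|f\|_r\|v_\mu\|_{L^\infty})$, which is summable in $\mu$.

For \eqref{comm2} write $\frac12z\cdot z=\sum_\mu z_{\le\mu/16}\cdot z_\mu+\frac12\sum_{\mu/16<\nu<16\mu}z_\nu\cdot z_\mu$. The commutators $[\Lambda^r,z_{\le\mu/16}]z_\mu$ are treated as above, by Taylor's formula at first order. The terms $\Lambda^r(z_\nu\cdot z_\mu)$ and $z_{>\mu/16}\cdot\Lambda^rz_\mu$ are $O(\mu^{-\e}\|z\|_{C^{1+\e}}\|z\|_{r-1})$.

In \eqref{comm3}, the part $f_{\le\lambda/16}$ only involves frequencies $\sim\lambda$ of $v$, and \eqref{comm0} applies. The rest is bounded by
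\[
\|f_{>\lambda/16}\|_{L^\infty}(\|v_\lambda\|_0+\|v_{>\lambda}\|_0)+\|f_{>\lambda/16}\|_0\|v_{\le\lambda}\|_{L^\infty}\lesssim(\lambda^{-1}\lambda^{2-s}+\lambda^{-s}\lambda)\|f\|_s\|v\|_{s-2}\,.
\]
Finally \eqref{comm4} follows from \eqref{prod} and $|\langle\xi\rangle^r-\langle\eta\rangle^r||\eta|\lesssim|\xi-\eta|(\langle\xi\rangle^r+\langle\eta\rangle^r)$, where $\langle\xi\rangle:=(1+\xi^2)^{1/2}$.
\end{proof}

Rough solutions will be limits of smooth ones. We use the following consequence of \cite[Theorem 1.1]{BMM}.

\begin{theorem}{\bf (Smooth solutions)}\label{thm:smooth}
A smooth datum with positive density generates a smooth solution of \eqref{EK}, which can be continued as long as $\|(\rho,\phi)\|_{d+3}$ and $\|1/\rho\|_{L^\infty}$ stay bounded.
\end{theorem}

The next lemma is the Bona-Smith argument \cite{BSm} in frequency envelope form; see also \cite{ABITZ}.

\begin{lemma}{\bf (Extension of the flow)}\label{lem:ext}
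Let $0\le r<s$, let $\mathcal U\subset H^s$ be open, and let $\mathcal S:\mathcal U\cap C^\infty\to C^0([0,T],H^{s+1})$ satisfy
\[
\|\mathcal Sf\|_{L^\infty H^{s+1}}\le C(1+\|f\|_{s+1})\,,\qquad\|\mathcal Sf-\mathcal S\tilde f\|_{L^\infty H^r}\le C\|f-\tilde f\|_r\,.
\]
Then $\mathcal S$ extends to a continuous map $\mathcal U\to C^0([0,T],H^s)$.
\end{lemma}

\begin{proof}
Let $f^n$ be smooth and $f^n\to f\in\mathcal U$ in $H^s$. It suffices to prove that $\mathcal Sf^n$ converges in $C^0H^s$, and we know that it converges in $C^0H^r$. For large $n$ and $\lambda$ we have $f^n_{\le\lambda}\in\mathcal U$. Comparing $\mathcal Sf^n$ with $\mathcal Sf^n_{\le\lambda}$ we get, with $\delta:=\min(1,s-r)$,
\[
\lambda^s\|P_\lambda\mathcal Sf^n\|_{L^\infty L^2}\lesssim\lambda^{s-r}\|f^n_{>\lambda}\|_r+\lambda^{-1}(1+\|f^n_{\le\lambda}\|_{s+1})
\lesssim\lambda^{-1}+\sum_\mu\min\Big(\frac\mu\lambda,\frac\lambda\mu\Big)^\delta\mu^s\|f^n_\mu\|_0\,.
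\]
The right hand side converges in $\ell^2_\lambda$ as $n\to\infty$. So the high frequency tails of $\mathcal Sf^n$ are uniformly small in $C^0H^s$.
\end{proof}

\section{Complex form of the (EK)-system}

Following \cite{BDD}, let
\[
L:=\int_1^\rho\sqrt{K(r)/r}\,dr\,,\qquad a:=\sqrt{\rho K(\rho)}\,,\qquad\psi:=\phi+iL\,.
\]
From now on $\rho,a,g$ are regarded as smooth functions of $L$, and primes denote derivatives in $L$. In particular $\rho'=\rho/a$. The letters $J,J_0$ denote compact intervals in the range of $L$. Since $K\Delta\rho+\frac12\frac{dK}{d\rho}|\nabla\rho|^2=a\Delta L+\frac12|\nabla L|^2$, system \eqref{EK} is equivalent, in the class $H^s$ with $s>s_d$, to
\begin{equation}\label{QS}
\pa_t\psi+\tfrac12\nabla\psi\cdot\nabla\psi+ia\Delta\psi+g=0\,.
\end{equation}
The dot product is bilinear, with no conjugation. The vector field in \eqref{QS} is continuous from $H^s$ to $H^{s-2}$. Hence a limit of solutions in $C^0H^s$, with $L\in J$, is a solution of class $H^s$.

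In the rest of this section $d=1$ and $s>3/2$. We define the functions of $L$
\[
\gamma:=\frac{a'}{2a}\,,\qquad h:=\gamma+\frac1a\,,\qquad\kappa:=\frac\gamma a-\gamma'-\gamma^2\,.
\]

\subsection{Reduction to constant dispersion}

Given a solution $\psi$ of class $H^s$, introduce the variables
\begin{equation}\label{change}
\tau:=\int_0^t\ell^{-2}\,dt'\,,\qquad y:=y_0(t)+\ell^{-1}\int_0^xa^{-1/2}\,dx'\,,\qquad\ell(t):=\Pi_0\big(a^{-1/2}\big)\,,
\end{equation}
with $y_0(0)=0$, and set $\Psi(\tau,y):=\psi(t,x)$. For each $t$ the map $x\mapsto y$ is a diffeomorphism of $\T$. We keep the names $\phi,L$ for the real and imaginary parts of $\Psi$, and write
\[
p:=\Psi_y=u+iw\,,\qquad u:=\phi_y\,,\quad w:=L_y\,.
\]

\begin{lemma}\label{lem:flat}
For a suitable choice of $y_0$, the function $\Psi$ is a solution of class $H^s$ of
\begin{equation}\label{F}
\Psi_\tau+W\Psi_y+i\Psi_{yy}+\gamma|p|^2+\frac{p^2}{2a}+\ell^2g=0\,,\qquad W:=\pa_y^{-1}(\kappa uw)\,,\quad\ell=\frac1{\Pi_0\sqrt a}\,,
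\end{equation}
where averages are now taken in $y$. The original variables are recovered from $\Psi$ by
\begin{equation}\label{back}
t=\int_0^\tau\ell^2d\tau'\,,\qquad x=\ell\int_0^y\sqrt a\,dy'-\int_0^\tau\big(\ell\sqrt a\,(W+\gamma u)\big)(\tau',0)\,d\tau'\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $s<2$. The function $y$ is in $C^0H^{s+1}\cap C^1H^{s-1}$ locally in $x$, hence $C^1$ in $(t,x)$, and the chain rule is justified by mollification. With $Z:=\ell^2\pa_ty$ we have
\[
\ell^2\pa_t=\pa_\tau+Z\pa_y\,,\qquad\ell^2\psi_x^2=p^2/a\,,\qquad\ell^2a\psi_{xx}=p_y-\gamma wp\,.
\]
Thus \eqref{QS} becomes the equation in \eqref{F} with $W:=Z-\gamma u$. Moreover $\ell^2\pa_tL=-u_y+(\gamma-1/a)uw$, so
\[
Z_y=\ell^2\pa_t\log(\pa_xy)=-\ell_\tau/\ell-\gamma\ell^2\pa_tL\,,\qquad W_y=-\ell_\tau/\ell+\kappa uw\,.
\]
The term $y_0$ contributes $\ell^2\dot y_0$ to $W$, and we choose it so that $\Pi_0W=0$. Then $W=\pa_y^{-1}(\kappa uw)$. Finally $\pa_yx=\ell\sqrt a$ and $\pa_\tau x=-Z\pa_yx$, which give \eqref{back} and the formula for $\ell$.
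\end{proof}

For $s>3/2$, composition with $H^s$ diffeomorphisms of $\T$ and inversion of such diffeomorphisms are continuous in $H^s$ (see \cite{IKTo}). Therefore $\psi(0)\mapsto\Psi(0)$ is a homeomorphism for the $H^s$ topology, and it preserves smoothness. Likewise $\psi$ depends continuously on $\Psi$ in $C^0H^s$. As long as $L\in J$ we have $\tau\sim t$ and $\|p\|_0\sim\|\psi_x\|_0$, and the Sobolev norms of $\psi$ are bounded in terms of those of $\Psi$.

\subsection{Gauge transform}

We set $\DD:=\pa_\tau+W\pa_y$ and
\begin{equation}\label{gauge}
q:=e^\Phi p\,,\qquad\Phi:=\tfrac12\log\rho-\tfrac14\log a+i\Theta\,,\qquad\Theta:=-\tfrac12\pa_y^{-1}(hu)\,,\qquad c:=\Pi_0(hu)\,.
\end{equation}
Below, a \emph{form} is a real homogeneous polynomial in $(u,w)$ whose coefficients are smooth functions of $L$.

\begin{proposition}{\bf (Cubic equation)}\label{prop:gauge}
There are quadratic forms $Q,Q_1$, a cubic form $\mathcal C$ and a smooth real function $\eta(L)$ such that every solution of \eqref{F} of class $H^s$ satisfies
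\begin{align}
&q_\tau+iq_{yy}+(W+c)q_y+\tfrac12W_yq=i(Q+V)q+f\,,\label{G}\\
&\DD L=-u_y-uw/a\,,\qquad\DD\Theta=-\tfrac12hw_y+Q_1+V+k\,,\label{DL}
\end{align}
where
\begin{align*}
V&:=\pa_y^{-1}\mathcal C+\tfrac c2W+\ell^2\eta\,,\qquad k:=\Pi_0\big(W\Theta_y-\tfrac12h'w^2-Q_1-\ell^2\eta\big)\,,\\
f&:=\big(\tfrac12\Pi_0(\kappa uw)+ik+\tfrac i4c^2\big)q-\ell^2e^\Phi g'w\,.
\end{align*}
\end{proposition}

\begin{proof}
We may assume $s<2$. Every product below is of type $H^{s-1}\cdot H^{s-2}$, or $H^s\cdot H^{s-3}$, or better. It is thus defined by \eqref{prod}, and the Leibniz rule holds by density.
\\[1mm]
{\bf Step 1: the phase.} The imaginary part of \eqref{F} is the first identity in \eqref{DL}, and the real part is
\[
\DD\phi=w_y-\gamma|p|^2-\frac{u^2-w^2}{2a}-\ell^2g\,.
\]
Using $\pa_y\DD=\DD\pa_y+W_y\pa_y$ and $\Theta_y=-\frac12(hu-c)$ we obtain
\[
\pa_y\big(\DD\Theta+\tfrac12h\DD\phi-\tfrac c2W\big)=\tfrac12h'(w\DD\phi-u\DD L)+\tfrac12c_\tau
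=\tfrac14\pa_y(h'|p|^2)+\mathcal C-\tfrac12\ell^2h'gw+\tfrac12c_\tau
\]
for a cubic form $\mathcal C$, because $ww_y+uu_y=\frac12\pa_y|p|^2$. We apply $\pa_y^{-1}$ and get the second identity in \eqref{DL}, with $\eta'=\frac12hg'$. The constant $k$ is determined by $\Pi_0\Theta=0$.
\\[1mm]
{\bf Step 2: the equation for $q$.} We have
\[
\Phi_y=\tfrac12(1/a-\gamma)w-\tfrac i2(hu-c)\,,\qquad\text{that is}\qquad2i\Phi_y=\gamma\bar p+p/a-c\,.
\]
Differentiating \eqref{F} and using $(1/a)'=-2\gamma/a$ gives
\[
(\DD+i\pa_y^2)p=-W_yp-(2i\Phi_y+c)p_y-\gamma p\bar p_y-(\gamma'\bar p-\gamma p/a)wp-\ell^2g'w\,.
\]
Hence $(\DD+i\pa_y^2+c\pa_y)q=\Gamma q-\ell^2e^\Phi g'w$, where
\[
\Gamma:=-W_y-\gamma\bar p_y-(\gamma'\bar p-\gamma p/a)w+\DD\Phi+i\Phi_{yy}+i\Phi_y^2+c\Phi_y\,.
\]
Its real part is
\[
\Re\Gamma=-W_y-\gamma u_y-\Big(\gamma'-\frac\gamma a\Big)uw+\frac12\Big(\frac1a-\gamma\Big)(\DD L+huw)+\frac12(hu)_y\,.
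\]
The terms with $u_y$ cancel, and $\Re\Gamma=-W_y+\frac12\kappa uw=-\frac12W_y+\frac12\Pi_0(\kappa uw)$. Since $c\Theta_y-\Theta_y^2=\frac14(c^2-h^2u^2)$, the imaginary part is $\frac12hw_y+\DD\Theta+\frac14c^2$ plus a quadratic form. By \eqref{DL} the terms with $w_y$ cancel as well, and $\Im\Gamma=Q+V+k+\frac14c^2$.
\end{proof}

\section{Local existence in dimension $d\ge2$}

\subsection{Energy estimates}

For $r\in\R$ let $\omega_r:=\rho a^{r-1}$ and
\[
\mathcal A_rv:=\pa_tv+\nabla\psi\cdot\nabla v+ia\Delta v+ir\nabla a\cdot\nabla v
=\pa_tv+\nabla\phi\cdot\nabla v+i\omega_r^{-1}\dv(a\omega_r\nabla v)\,.
\]
The second equality holds because $\nabla L=a\nabla\rho/\rho$. By \eqref{QS}, $\pa_t\omega_r+\dv(\omega_r\nabla\phi)=(\omega_r-a\omega_r')\Delta\phi$. Therefore, if $L\in J$,
\begin{equation}\label{basic}
\Big|\frac d{dt}\int\omega_r|v|^2dx\Big|\lesssim_J\|\Delta\phi\|_{L^\infty}\|v\|_0^2+\|\mathcal A_rv\|_0\|v\|_0\,.
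\end{equation}

\begin{proposition}{\bf (Energy estimates)}\label{prop:en}
Let $\e\in(0,1)$, and consider solutions of \eqref{QS} on $[0,T]$ with $L\in J$.
\begin{itemize}
\item[(i)] If $\psi$ is smooth and $r\ge2$, then, with $C=C(J,r,\e)$,
\[
\|\psi(t)\|_r\le C(1+\|\psi(0)\|_r)\exp\Big(C\int_0^t(1+\|\psi\|_{C^{2+\e}})\,dt'\Big)\,.
\]
\item[(ii)] If $\psi_1,\psi_2$ are of class $H^s$, $s>s_d$, and belong to $L^1C^{2+\e}$, then
$\|\psi_1-\psi_2\|_{L^\infty L^2}\le C\|\psi_1(0)-\psi_2(0)\|_0$, where $C$ depends on $J$, $T$ and the $L^1C^{2+\e}$ norms.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply $\Lambda^r$ to \eqref{QS}. Use \eqref{comm1} with $(f,v)=(a,\Delta\psi)$, \eqref{comm2} with $z=\nabla\psi$, and the identity $\Lambda^{r-2}\Delta=-\Lambda^r+\Lambda^{r-2}$. This gives
$\|\mathcal A_r\Lambda^r\psi\|_0\lesssim(1+\|\psi\|_{C^{2+\e}})(1+\|\psi\|_r)$. We conclude by \eqref{basic} and Gronwall's inequality.

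(ii) Let $v:=\psi_1-\psi_2$, and form $\mathcal A_0$ with $\psi_1$. Then
\[
\mathcal A_0v=\tfrac12\nabla v\cdot\nabla v-i\big(a(L_1)-a(L_2)\big)\Delta\psi_2-g(L_1)+g(L_2)\,.
\]
An integration by parts gives $\|\nabla v\|_{L^4}^2\lesssim\|v\|_0\|\nabla^2v\|_{L^\infty}$. Hence
\[
\|\mathcal A_0v\|_0\lesssim(1+\|\nabla^2\psi_1\|_{L^\infty}+\|\nabla^2\psi_2\|_{L^\infty})\|v\|_0\,,
\]
and we conclude in the same way.
\end{proof}

\subsection{Gain of H\"older regularity}

\begin{proposition}\label{prop:gain}
Let $s>s_d$. There is $\e\in(0,1)$ such that every solution of \eqref{QS} of class $H^s$ on $[0,T]$, $T\le1$, with $L\in J$ and $\|\psi\|_{L^\infty H^s}\le R$, satisfies $\|\psi\|_{L^2C^{2+\e}}\le C(R,J)$.
\end{proposition}

\begin{proof}
Constants may depend on $R$ and $J$. By Sobolev embedding $\|\psi\|_{L^2C^{3/2}}\lesssim1$. It is enough to prove, and to apply finitely many times, the implication
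\begin{equation}\label{step}
\|\psi\|_{L^2C^r}\lesssim1\,,\quad\tfrac32\le r<2\qquad\Longrightarrow\qquad\|\psi\|_{L^2C^{r_1}}\lesssim1\quad\text{for non-integer }r_1<r+s-s_d\,.
\end{equation}
Let $H(t):=1+\|\psi(t)\|_{C^r}$. Fix a large dyadic $\lambda$, and define $\nu$ by $\nu^{r+2}=\lambda^2$, so that $\nu^2\ge\lambda$. Divide $[0,T]$ into $O(\nu^2)$ intervals $I$ of length at most $\nu^{-2}$. On each $I$ choose $t_I$ such that $H(t_I)$ is at most the average $H_I\geq1$ of $H$ over $I$, and put
\[
b:=P_{\le\nu}\,a(L(t_I))\,.
\]
The function $a$ is uniformly Lipschitz in $x$. So, for large $\lambda$, $b$ is bounded above and below by positive constants. Moreover $\|\nabla^2b\|_{L^\infty}\lesssim\nu^{2-r}H_I$.

By \eqref{QS}, $\pa_ta=-\dv(aa'\nabla\phi)+((aa')'-a')\nabla L\cdot\nabla\phi$, whence $\|P_{\le\nu}\pa_ta\|_{L^\infty}\lesssim\nu^{2-r}H(t)$. It follows that
\[
\|a(t)-b\|_{L^\infty}\lesssim\nu^{-r}H(t)+\nu^{2-r}\int_IH\,dt'\,,\qquad t\in I\,.
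\]
We write the equation for $\psi_\lambda$ as
\[
(\pa_t+ib\Delta)\psi_\lambda=i(b-a)\Delta\psi_\lambda-i[P_\lambda,a]\Delta\psi-P_\lambda\big(\tfrac12\nabla\psi\cdot\nabla\psi+g\big)\,.
\]
By \eqref{comm3} and \eqref{prod} the last two terms are $O(\lambda^{1-s})$ in $L^2$. Since $\lambda^2\nu^{-r}=\nu^2$, the right hand side has $L^1(I,L^2)$ norm at most $C\lambda^{-s}(1+\nu^2\int_IH)$.

Let $\pp>2$ and $2/\pp+d/\qq=d/2$. We apply Lemma \ref{lem:str} with $\delta^{-2}=C\nu^{2-r}H_I$. Then $|I|\lambda/\delta\lesssim\nu^2|I|H_I^{1/2}\le\nu^2\int_IH$, and so
\[
\|\psi_\lambda\|_{L^\pp(I,L^\qq)}\lesssim\lambda^{-s}\Big(1+\nu^2\int_IH\,dt\Big)\,.
\]
We square, use $(\int_IH)^2\le\nu^{-2}\int_IH^2$, and sum over $I$. By the inequalities of H\"older and Bernstein,
\[
\|\psi_\lambda\|_{L^2([0,T],L^\infty)}\lesssim\lambda^{\frac d\qq-s}\nu=\lambda^{\frac d2-\frac2\pp+\frac2{r+2}-s}\,.
\]
Taking $\pp$ close to $2$, we obtain the bound in $L^2C^{r_1}$ for every $r_1<s-s_d+\frac52-\frac2{r+2}$. As $\frac52-\frac2{r+2}\ge r$ on $[\frac32,2]$, this proves \eqref{step}.
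\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:local} for $d\ge2$}]
Uniqueness follows from Propositions \ref{prop:gain} and \ref{prop:en}-(ii).

Let $\mathcal U$ be the set of $H^s$ data with $\|\psi(0)\|_{s_0}<R_0$ and with $L(0)$ in the interior of $J_0$. Choose $J$ containing $J_0$ in its interior. Take $\e$ from Proposition \ref{prop:gain} with $s_0$ in place of $s$, and set $R:=2C(1+R_0)$, where $C$ is the constant of Proposition \ref{prop:en}-(i) for $r=s_0$.

Consider a smooth solution with datum in $\mathcal U$. As long as $t\le1$, $L\in J$ and $\|\psi\|_{s_0}\le R$, Proposition \ref{prop:gain} gives
\[
\int_0^t\big(1+\|\psi\|_{C^{2+\e}}+\|\pa_tL\|_{L^\infty}\big)\,dt'\le C(R,J)\,t^{1/2}\,.
\]
By Proposition \ref{prop:en}-(i) and continuity, the conditions $L\in J$ and $\|\psi\|_{s_0}\le R$ persist up to a time $T=T(R_0,J_0)$. On this interval $\|\psi(t)\|_r\lesssim1+\|\psi(0)\|_r$ for every $r\geq2$. By Theorem \ref{thm:smooth} the solution exists on $[0,T]$. Proposition \ref{prop:en}-(ii) and Lemma \ref{lem:ext}, with $r=0$, complete the proof.
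\end{proof}

\section{Local and global existence in dimension one}

\subsection{Energy estimates}

\begin{proposition}\label{prop:en1}
Let $1/2<r_0<1$. Consider solutions of \eqref{F} on $[0,T]$, $T\le1$, with $L\in J$ and $\|\Psi\|_{L^\infty H^{r_0+1}}\le R$. With constants depending on $R$ and $J$:
\begin{itemize}
\item[(i)] smooth solutions satisfy $\|\Psi\|_{L^\infty H^{r+1}}\lesssim1+\|\Psi(0)\|_{r+1}$ for every $r\ge r_0$;
\item[(ii)] solutions of class $H^{r_0+1}$ satisfy $\|\Psi_1-\Psi_2\|_{L^\infty H^{r_0}}\lesssim\|\Psi_1(0)-\Psi_2(0)\|_{r_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{prod} and the Moser estimates, the $H^r$ norms of $q,W_y,Q,V,f$ are $O(1+\|\Psi\|_{r+1})$, and their $H^{r_0}$ norms are $O(1)$. Conversely, $p=e^{-\Phi}q$ and $\|e^{-\Phi}\|_r\lesssim1+\|\Psi\|_r$. So $\|\Psi\|_{r+1}\lesssim1+\|q\|_r+\|\Psi\|_r$, and the last term is absorbed by interpolation. Equation \eqref{G} and \eqref{comm4} now give $\frac d{d\tau}\|q\|_r^2\lesssim1+\|q\|_r^2$.

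(ii) Denote differences by $\delta$, and put $\mathcal N:=\|\delta\Psi\|_{r_0}$ and $\theta:=r_0-1$. Since $|\theta|<1/2<r_0$, functions in $H^{r_0}$ multiply $H^\theta$. From the definitions we get, in this order,
\[
|\delta\ell|+|\delta c|+\|\delta\Phi\|_{r_0}+\|\delta W\|_{r_0}+\|\delta V\|_{r_0}+|\delta k|+\|\delta q\|_\theta+\|\delta Q\|_\theta+\|\delta f\|_\theta\lesssim\mathcal N\,.
\]
Also $\|(\delta W+\delta c)\pa_yq_2\|_\theta\lesssim\mathcal N\|q_2\|_{r_0}$. Hence, by \eqref{G} and \eqref{F},
\[
\big\|\big(\pa_\tau+i\pa_y^2+(W_1+c_1)\pa_y\big)\delta q\big\|_\theta+\|\pa_\tau\delta\Psi\|_{r_0-2}\lesssim\mathcal N\,.
\]
As $\delta q\in C^0H^{\theta+1}\cap C^1H^{\theta-1}$, we may perform the $H^\theta$ energy estimate. By \eqref{comm4},
\[
\frac d{d\tau}\big(\|\delta q\|_\theta^2+\|\delta\Psi\|_{r_0-2}^2\big)\lesssim\mathcal N^2\,.
\]
It remains to see that the quantity in brackets controls $\mathcal N^2$. Fix $r_1\in(1/2,r_0)$. As above, $\|\delta(e^{-\Phi})\|_{r_1}\lesssim\|\delta\Psi\|_{r_1}$. The identity $\delta p=e^{-\Phi_1}\delta q+\delta(e^{-\Phi})q_2$ then yields $\mathcal N\lesssim\|\delta q\|_\theta+\|\delta\Psi\|_{r_1}$. By interpolation, $\mathcal N\lesssim\|\delta q\|_\theta+\|\delta\Psi\|_{r_0-2}$.
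\end{proof}

\subsection{Multilinear estimates}

In this subsection $T\le1$, $\lambda\geq1$, and space-time norms and integrals are over $[0,T]\times\T$.

\begin{definition}{\bf (Waves)}
A \emph{$\lambda$-wave of size $\alpha$} is a smooth function $v(\tau,y)$ with spectrum in $|\xi|\le2\lambda$ such that
$\|v\|_0+\lambda^{-1}\|(\pa_\tau+i\pa_y^2)v\|_0\le\alpha$ for all $\tau\in[0,T]$.
\end{definition}

Translations, bounded Fourier multipliers and $\lambda^{-1}\pa_y$ increase the size of a wave by at most a constant factor.

\begin{lemma}{\bf (Bilinear estimate)}
If $v_1,v_2$ are $\lambda$-waves of size $1$, then
\begin{equation}\label{bil}
\|v_1\bar v_2\|_{L^2H^{1/2}}^2\lesssim1+\lambda T\,,\qquad\|v_1\|_{L^4L^\infty}\lesssim\lambda^{3/10}\,.
\end{equation}
If their spectra are at distance at least $c_1\lambda$, then
\begin{equation}\label{trans}
\|v_1v_2\|_{L^2L^2}^2\lesssim_{c_1}T+\lambda^{-1}\,.
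\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be an interval with $|I|\le1/\lambda$. Consider first free solutions $v_j=\sum_\eta\alpha_j(\eta)e^{i(\eta y+\eta^2\tau)}$. The $\xi$-th Fourier coefficient of $v_1\bar v_2$ is
\[
e^{i\xi^2\tau}\sum_\eta\alpha_1(\eta+\xi)\overline{\alpha_2(\eta)}\,e^{2i\xi\eta\tau}\,,\qquad|\xi|\le4\lambda\,.
\]
If $\xi\ne0$ the sum has period $\pi/|\xi|$, and $I$ is covered by two periods. By Parseval's identity, its squared $L^2(I)$ norm is at most $C|\xi|^{-1}\sum_\eta|\alpha_1(\eta+\xi)\alpha_2(\eta)|^2$. The mode $\xi=0$ is bounded by the Cauchy-Schwarz inequality. Thus $\|v_1\bar v_2\|_{L^2(I,H^{1/2})}\lesssim\|\alpha_1\|_{\ell^2}\|\alpha_2\|_{\ell^2}$.

For a wave of size $1$ we have $\|(\pa_\tau+i\pa_y^2)v\|_{L^1(I,L^2)}\le1$. So Duhamel's formula and Minkowski's inequality give $\|v_1\bar v_2\|_{L^2(I,H^{1/2})}\lesssim1$. Summing over $O(1+\lambda T)$ intervals proves the first bound in \eqref{bil}. The second follows from $\|v_1\|_{L^\infty}^4\lesssim\log(2+\lambda)\||v_1|^2\|_{1/2}^2$. For \eqref{trans}, note that $|v_1v_2|=|v_1\bar v_2|$ and that $v_1\bar v_2$ has spectrum in $|\xi|\ge c_1\lambda$.
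\end{proof}

\begin{lemma}{\bf (Quartic estimates)}\label{lem:quart}
Let $v_1,\dots,v_4$ be $\lambda$-waves of size $1$, and let $F(\tau,y)$ be smooth with $\|F\|_1+\lambda^{-1}\|P_{\le\lambda}F_\tau\|_0\le1$ on $[0,T]$. Then
\begin{equation}\label{quart1}
\Big|\iint Fv_1\bar v_2\,\pa_y(v_3\bar v_4)\Big|\lesssim\lambda(T+\lambda^{-1})\,.
\end{equation}
If one of the $v_j$ has spectrum in $|\xi|\ge\lambda/2$, then
\begin{equation}\label{quart2}
\Big|\iint Fv_1v_2v_3\bar v_4\Big|\lesssim T+\lambda^{-1/10}\,.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{quart1} follows from \eqref{bil} and the duality of $H^{1/2}$ and $H^{-1/2}$, since $F$ multiplies $H^{1/2}$. We prove \eqref{quart2}.
\\[1mm]
{\bf Step 1: the resonances.} Let $\Omega(\zeta):=\zeta_1^2+\zeta_2^2+\zeta_3^2-\zeta_4^2$, and let $\zeta\in\R^4\setminus\{0\}$ satisfy $\zeta_1+\zeta_2+\zeta_3=\zeta_4$. Either the four entries can be split into two pairs, each made of distinct numbers, or three entries coincide. In the latter case $\zeta$ is a multiple of $(1,1,1,3)$ or of $(1,1,-1,1)$, up to a permutation of the first three entries. Then $\Omega(\zeta)\ne0$.

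By compactness there is $c_1\in(0,1/2)$ with the following property. Suppose that a cube of side $c_1$ meets the set
\[
\big\{\tfrac12\le\max_j|\zeta_j|\le2\,,\ |\zeta_1+\zeta_2+\zeta_3-\zeta_4|\le2c_1\big\}\,.
\]
Then on the concentric double cube one of the following holds:
\begin{itemize}
\item[(a)] for a fixed splitting into two pairs, the entries of each pair differ by at least $c_1$;
\item[(b)] $|\Omega|\ge c_1$.
\end{itemize}

We replace $F$ by $\tilde F:=P_{\le c_1\lambda}F$. Since $\|F-\tilde F\|_0\lesssim\lambda^{-1}$, by \eqref{bil} the error is at most
\[
C\lambda^{-1}\|v_4\|_{L^\infty L^2}\prod_{j\le3}\|v_j\|_{L^4L^\infty}\lesssim\lambda^{-1/10}\,.
\]
We then cut each $v_j$ into $O(1)$ waves with spectra in intervals of length $c_1\lambda$. Every non-zero contribution corresponds to a cube as above, dilated by $\lambda$. In case (a), two applications of \eqref{trans} give the bound $T+\lambda^{-1}$.
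\\[1mm]
{\bf Step 2: normal form in case (b).} On the cube, $1/\Omega$ agrees with a smooth compactly supported function. By Fourier inversion there is a measure $\mu$ on $\R^4$, of mass $O(1)$, such that
\[
\mathcal M(v_1,\dots,v_4)(y):=\lambda^{-2}\int v_1(y+z_1)v_2(y+z_2)v_3(y+z_3)\overline{v_4(y+z_4)}\,d\mu(z)
\]
has symbol $1/\Omega(\xi_1,\dots,\xi_4)$ on the product of the spectra. With $S_j:=(\pa_\tau+i\pa_y^2)v_j$,
\[
iv_1v_2v_3\bar v_4=\pa_\tau\mathcal M(v_1,\dots,v_4)-\sum_{j=1}^4\mathcal M(v_1,\dots,S_j,\dots,v_4)\,.
\]
We multiply by $\tilde F$ and integrate by parts in $\tau$. The boundary terms are $O(\lambda^{-2}\lambda)$ by Bernstein's inequality. By \eqref{bil}, the terms with $S_j$ are $O(\lambda^{-2}\lambda\,\lambda^{6/10})$, and the term with $\tilde F_\tau$ is $O(\lambda^{-2}\lambda\,\lambda^{9/10})$.
\end{proof}

\subsection{A priori bound in terms of the energy}

Fix $\sigma\in(1/2,1)$ and let $\|q\|_B:=\sup_NN^\sigma\|q_N\|_0$ be the norm of $B^\sigma_{2,\infty}$. By \eqref{prod} and real interpolation, functions in $H^1$ multiply this space.

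\begin{proposition}{\bf (Main estimate)}\label{prop:main}
For all $J$ and $M$ there are $T_0\in(0,1]$ and $C>0$ with the following property. If $\Psi$ is a smooth solution of \eqref{F} on $[0,T]$, $T\le T_0$, with $L\in J$ and $\|p\|_{L^\infty L^2}\le M$, then
\[
\sup_{[0,T]}\|q\|_B\le C(1+\|q(0)\|_B)\,.
\]
\end{proposition}

\begin{proof}
Constants depend only on $J,M,\sigma$. Let $M_1\ge1$ be a bound for $\|q\|_0$. Let $N_*\geq32$ be a constant to be fixed, and let $N_0$ be the least dyadic number such that $N_0\ge N_*$ and $N_0^\sigma\geq\|q(0)\|_B$. Put $\epsilon_\lambda:=(N_0/\lambda)^\sigma$. Under the bootstrap assumption
\begin{equation}\label{boot}
\|q\|_B\le2M_1N_0^\sigma\quad\text{on }[0,T]\,,
\end{equation}
we shall prove that
\begin{equation}\label{claim}
\|q_N(T)\|_0^2\le\|q_N(0)\|_0^2+C\big(T+N_0^{-1/10}\big)\epsilon_N^2\,,\qquad\forall N\ge2N_0\,.
\end{equation}
This suffices. Indeed, choose $T_0$ and $N_*$ with $C(T_0+N_*^{-1/10})\le1$. Then \eqref{claim}, together with the trivial bound $\|q_N\|_0\le M_1$ for $N\le N_0$, improves the factor $2$ in \eqref{boot} to $\sqrt2$. The proposition follows by continuity.
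\\[1mm]
{\bf Step 1: bounds at fixed time.} We call \emph{coefficient} a function $F=F_0(L)e^{ij\Theta}$ with $F_0$ smooth and $j\in\Z$. Then $\|F\|_1\lesssim1$, and $p$ is a coefficient times $q$. Since $\sigma>1/2$, \eqref{boot} and Bernstein's inequality give $\|q\|_{L^\infty}\lesssim N_0^{1/2}$. From the definitions in Proposition \ref{prop:gauge},
\begin{equation}\label{fixed}
\begin{gathered}
\|W\|_{L^\infty}+|c|+|k|+\|f\|_0\lesssim1\,,\qquad\|W_y\|_{L^\infty}+\|Q\|_{L^\infty}\lesssim N_0\,,\\
\|V\|_{L^\infty}\lesssim N_0^{1/2}\,,\qquad\|V_y\|_{L^\infty}\lesssim1+\|q\|_{L^\infty}^3\,,\qquad\|f\|_B\lesssim N_0^\sigma\,.
\end{gathered}
\end{equation}
By \eqref{DL}, $F_\tau$ is the sum of the $y$-derivative of a function of size $O(1)$ in $L^2$ and of a function of size $O(N_0^{1/2})$ in $L^1$. Hence
\begin{equation}\label{coef}
\|F\|_1+\lambda^{-1}\|P_{\le\lambda}F_\tau\|_0\lesssim1\,,\qquad\forall\lambda\ge N_0\,.
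\end{equation}
Next we write \eqref{G} as
\[
S:=(\pa_\tau+i\pa_y^2)q=-\pa_y\big((W+c)q\big)+\big(\tfrac12W_y+iQ+iV\big)q+f\,.
\]
The last two terms are $O(N_0)$ in $L^2$. By \eqref{comm0}, for $\mu\ge N_0$,
\[
\|P_\mu((W+c)q)\|_0\lesssim\epsilon_\mu+N_0/\mu\lesssim\epsilon_\mu\,.
\]
Since $\sigma<1$, we deduce that $\|P_{\le\lambda}S\|_0\lesssim\lambda\epsilon_\lambda$ for $\lambda\ge N_0$. Consequently, for $\lambda\geq N_0$ and $\mu\le\lambda$,
\begin{equation}\label{waves}
\begin{aligned}
&q_{\le\mu}\text{ is a $\lambda$-wave of size }O(1)\,,\\
&q_\mu\text{ is a $\lambda$-wave of size }O(\epsilon_\lambda)\text{ if }\mu\ge\lambda/32\,.
\end{aligned}
\end{equation}
By \eqref{bil}, $\|q\|_{L^4L^\infty}\lesssim N_0^{3/10}+\sum_{\lambda>N_0}\lambda^{3/10}\epsilon_\lambda\lesssim N_0^{3/10}$. Therefore, for $N\geq N_0$,
\begin{equation}\label{cube}
N^{-1}\int_0^T\big(1+\|q\|_{L^\infty}^3\big)\,d\tau\lesssim N^{-1}N_0^{9/10}\le N_0^{-1/10}\epsilon_N\,.
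\end{equation}
{\bf Step 2: the flux.} The operator $\mathcal K:=iQ-W\pa_y-\frac12W_y$ is skew-adjoint, and $V$ is real. So \eqref{G} gives
\[
\frac d{d\tau}\|q_N\|_0^2=\big([P_N^2,\mathcal K]q,q\big)_{L^2}+2\Re\big(i[P_N,V]q+f_N,q_N\big)_{L^2}\,.
\]
By \eqref{comm0}, \eqref{fixed} and \eqref{cube}, the time integral of the last term is $O((T+N_0^{-1/10})\epsilon_N^2)$.

Let $m$ be the symbol of $P_N^2$, and define
\[
\mathcal B(v,\tilde v):=\sum_{\xi,\eta}\frac{m(\xi)-m(\eta)}{\xi-\eta}\,\hat v(\eta)\overline{\hat{\tilde v}(\xi)}\,e^{i(\eta-\xi)y}\,,
\]
where the quotient equals $m'(\xi)$ on the diagonal. The quotient is $\int_0^1m'(\theta\xi+(1-\theta)\eta)\,d\theta$. By Fourier inversion of $m'$,
\begin{equation}\label{Bmeas}
\mathcal B(v,\tilde v)(y)=\int v(y+z)\overline{\tilde v(y+\tilde z)}\,d\mu_N(z,\tilde z)\,,\qquad\int d|\mu_N|\lesssim N^{-1}\,.
\end{equation}
Moreover $\mathcal B(v,\tilde v)=0$ if both spectra lie in $|\xi|\le N/2$. The matrix of $\mathcal K$ in the Fourier basis is $i\hat Q(\xi-\eta)-\frac i2(\xi+\eta)\hat W(\xi-\eta)$, so
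\[
\big([P_N^2,\mathcal K]q,q\big)_{L^2}=-\int Q\,\pa_y\mathcal B(q,q)\,dy-\frac1{2i}\int W_y\big(\mathcal B(q_y,q)-\mathcal B(q,q_y)\big)\,dy\,.
\]
Now $W_y=\kappa uw-\Pi_0(\kappa uw)$. The constant term contributes $O(\sum_\xi|\xi m'(\xi)||\hat q(\xi)|^2)=O(\epsilon_N^2)$ at each time. As $uw=\frac12\Im p^2$, there are coefficients $F_1,F_2,F_3$ such that
\[
\kappa uw=F_1q^2+\bar F_1\bar q^2\,,\qquad Q=F_2q^2+\bar F_2\bar q^2+F_3|q|^2\,.
\]
It is essential that $\kappa uw$ contains no term $|q|^2$. We are left with a fixed number of expressions $\mathcal T(q,q,q,q)$ and their complex conjugates, where $\mathcal T(v_1,\dots,v_4)$ is one of
\[
\iint Fv_1\bar v_2\,\pa_y\mathcal B(v_3,v_4)\,,\qquad\iint Fv_1v_2\,\mathcal B(\pa_yv_3,v_4)\,,\qquad\iint Fv_1v_2\,\mathcal B(v_3,\pa_yv_4)\,.
\]
{\bf Step 3: summation.} Since $\mathcal T$ vanishes when all its arguments equal $q_{\le N/4}$,
\[
\mathcal T(q,q,q,q)=\sum_{\lambda\ge N/2}\big[\mathcal T(q_{\le\lambda},\dots,q_{\le\lambda})-\mathcal T(q_{\le\lambda/2},\dots,q_{\le\lambda/2})\big]\,,
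\]
and here $\lambda\geq N_0$. Each bracket is a sum of four terms in which one argument is $q_\lambda$ and the others are $q_{\le\lambda}$ or $q_{\le\lambda/2}$. We split each of these others into $q_{\le\lambda/32}$ and a remainder. By \eqref{waves}, the remainder is a $\lambda$-wave of size $O(\epsilon_\lambda)$.

If a remainder appears, two of the four waves have size $O(\epsilon_\lambda)$. Then \eqref{Bmeas}, \eqref{coef} and Lemma \ref{lem:quart} bound the term by
\[
C\,\frac\lambda N\big(T+\lambda^{-1/10}\big)\epsilon_\lambda^2\,.
\]
Otherwise three arguments equal $q_{\le\lambda/32}$. By comparing spectra, $F$ may be replaced by $F_{>\lambda/8}$, which is $O(\lambda^{-1})$ in $L^2$. By \eqref{Bmeas}, Bernstein's inequality and \eqref{cube}, the term is bounded by
\[
C\,\frac\lambda N\,\lambda^{-1}\epsilon_\lambda\int_0^T\|q\|_{L^\infty}^3\,d\tau\lesssim N_0^{-1/10}\epsilon_N\epsilon_\lambda\,.
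\]
Since $2\sigma>1$, both bounds sum over $\lambda\ge N/2$ to $O((T+N_0^{-1/10})\epsilon_N^2)$. This proves \eqref{claim}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[{\bf Proof of Theorem \ref{thm:local} for $d=1$ and of Theorem \ref{thm:cont}}]
Fix $1/2<r_0<\sigma<\min(1,s-1)$. Uniqueness follows from Lemma \ref{lem:flat} and Proposition \ref{prop:en1}-(ii).

Let $\mathcal U$ be a bounded $H^s$-neighborhood of $\Psi(0)$ whose elements satisfy $L\in J_0$ and $\|p\|_0\le M_0$. Here $J_0$ and $M_0$ can be chosen to depend only on $\|(\rho_0,\phi_0)\|_1$ and $\min\rho_0$. Choose $J$ containing $J_0$ in its interior.

Take a smooth element of $\mathcal U$, and let $\psi$ be the smooth solution of \eqref{QS} with the corresponding datum. As long as $L\in J$, the conservation of $E=\int\frac12\rho|\psi_x|^2+G\,dx$ gives $\|\psi_x\|_0+\|p\|_0\le M(M_0,J)$. Then $\|\pa_tL\|_{-1}\lesssim1$ by \eqref{QS}, and
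\[
\|L(t)-L(0)\|_{L^\infty}\lesssim\|L(t)-L(0)\|_{-1}^{1/4}\|L(t)-L(0)\|_1^{3/4}\lesssim t^{1/4}\,.
\]
Hence there is $T_1=T_1(M_0,J_0)>0$ such that, for $t\le T_1$ and while the solution exists, $L\in J$ and $\tau\le T_0$, where $T_0$ is given by Proposition \ref{prop:main}. That proposition yields
\[
\|p\|_{r_0}\lesssim\|q\|_B\lesssim1+\|p(0)\|_\sigma\,.
\]
Also $|\pa_\tau\Pi_0\Psi|\lesssim1$ by \eqref{F}. So $\|\Psi\|_{r_0+1}$ is bounded uniformly for smooth data in $\mathcal U$. By Proposition \ref{prop:en1}-(i) all Sobolev norms of $\Psi$, and hence of $\psi$, stay bounded. By Theorem \ref{thm:smooth} the solution exists for $t\le T_1$.

In particular $\Psi$ is defined on an interval $[0,T_2]$ with $T_2=T_2(M_0,J_0)$. By Proposition \ref{prop:en1} and Lemma \ref{lem:ext}, with $r=r_0$, the flow of \eqref{F} extends continuously to a map $\mathcal U\to C^0([0,T_2],H^s)$. Going back by \eqref{back}, we obtain solutions $\psi$ of class $H^s$ on an interval $[0,T]$ with $T=T(M_0,J_0)$. They depend continuously on the datum and are limits of smooth solutions, so they conserve mass and energy.

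Finally, suppose that $T^*<\infty$ and that \eqref{blow} fails. Then $L$ stays in a compact interval of its range, and the conservation of $E$ bounds $\|\psi_x\|_0$ on $[0,T^*)$. The time $T(M_0,J_0)$ is therefore bounded below along the solution, which can be continued beyond $T^*$. This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:global}}]
We exclude \eqref{blow}. The average $\bar\rho:=\Pi_0\rho$ is constant in time, and at each time $\rho$ takes the value $\bar\rho$ somewhere.

(i) Let $\delta>0$ be small. As long as $\|\rho-\rho_*\|_{L^\infty}\le\delta$, Taylor's formula for $G$ at $\bar\rho$, the inequality $\|\rho-\bar\rho\|_{L^2}\le\|\rho_x\|_{L^2}$ and the hypothesis on $\rho_*$ give
\[
\|\rho_x\|_0^2\lesssim E-2\pi G(\bar\rho)\lesssim\e_0^2\,.
\]
Thus $\|\rho-\rho_*\|_{L^\infty}\lesssim\e_0$. If $\e_0$ is small enough, by continuity this bound holds on $[0,T^*)$.

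(ii) The conservation laws and the lower bound on $G$ control $\int K\rho_x^2\,dx$ and $\int(\rho+|G(\rho)|)\,dx$. By the Cauchy-Schwarz inequality, the functions
\[
x\mapsto\int_{\bar\rho}^{\rho(t,x)}\sqrt{K(r)}\,dr\,,\qquad x\mapsto\int_{\bar\rho}^{\rho(t,x)}\sqrt{K(r)(r+|G(r)|)}\,dr
\]
have uniformly bounded variation. They vanish somewhere, so they are uniformly bounded. The first bound keeps $\rho$ away from $0$, and the second keeps it away from $+\infty$.
\end{proof}

\appendix

\section{Strichartz estimates with periodic $C^2$ coefficients}

Let $d\ge2$, $2<\pp<\infty$ and $2/\pp+d/\qq=d/2$. The notation of this Appendix is independent of that of the previous sections. We use the following special case of \cite[Theorem 2.1]{BSS}.

\begin{theorem}{\bf (Blair-Smith-Sogge)}\label{thm:BSS}
There is $c_0>0$ such that the following holds for $\mu\geq1$. Let $\beta:\R^d\to\R$ have spectrum in $|\xi|\le\mu^{1/2}$ and satisfy $\|\beta-1\|_{C^2}\le c_0$. If $v$ has spectrum in $\mu/4\le|\xi|\le4\mu$, then, on $[0,\mu^{-1}]\times\R^d$,
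\[
\|v\|_{L^\pp L^\qq}\lesssim\|v\|_{L^\infty L^2}+\|(\pa_t+i\beta\Delta)v\|_{L^1L^2}\,.
\]
\end{theorem}

\begin{lemma}\label{lem:str}
Let $b\in C^2(\T^d,\R)$ satisfy $A^{-1}\le b\le A$ and $\|\nabla^2b\|_{L^\infty}\le\delta^{-2}$, with $0<\delta\le1$. Let $v\in C^1(I,L^2(\T^d))$ have spectrum in $\lambda/2\le|\xi|\le2\lambda$, and put $F:=(\pa_t+ib\Delta)v$. Then
\[
\|v\|_{L^\pp(I,L^\qq)}\lesssim_A\big(1+|I|\lambda/\delta\big)\|v\|_{L^\infty(I,L^2)}+\|F\|_{L^1(I,L^2)}\,.
\]
\end{lemma}

\begin{proof}
Dividing $I$, we may assume that $h:=\lambda|I|\le c\delta$ for a small constant $c=c(A)$. We have to bound the left hand side by $\mathcal N:=\|v\|_{L^\infty L^2}+\|F\|_{L^1L^2}$. If $\lambda h=\lambda^2|I|$ is bounded, this is Bernstein's inequality. So we assume that $\lambda h$ is large.
\\[1mm]
{\bf Step 1: localization.} Take a partition of unity $(\chi_j)$ of $\T^d$, subordinate to balls $B(x_j,h)$ with bounded overlap, and such that $|\pa^\alpha\chi_j|\lesssim h^{-|\alpha|}$. We regard $v_j:=\chi_jv$ as a compactly supported function on $\R^d$. It solves
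\[
(\pa_t+ib\Delta)v_j=F_j:=\chi_jF+ib[\Delta,\chi_j]v\,.
\]
The commutator terms are $O(\lambda h^{-1}\|v\|_0)$ in $\ell^2_jL^2$, and $|I|=h/\lambda$. The operator $b\Delta$ is symmetric for the measure $dx/b$. By the energy estimate and Minkowski's inequality,
\begin{equation}\label{loc}
\sum_j\big(\|v_j\|_{L^\infty L^2}^2+\|F_j\|_{L^1L^2}^2\big)\lesssim\mathcal N^2\,.
\end{equation}
Let $\tilde P$ be a smooth Fourier cut-off to $\lambda/4\le|\xi|\le4\lambda$, equal to $1$ on $\lambda/2\le|\xi|\le2\lambda$. Then $v_j-\tilde Pv_j=[\chi_j,\tilde P]v$. Writing $\tilde P$ as a convolution, we see that this family has $\ell^\qq_jL^\qq$ norm $O((\lambda h)^{-1}\|v\|_{L^\qq})$. Since $\lambda h$ is large, $\|v\|_{L^\qq}\lesssim\|\tilde Pv_j\|_{\ell^\qq_jL^\qq}$. As $\pp,\qq\ge2$,
\begin{equation}\label{sum}
\|v\|_{L^\pp L^\qq}^2\lesssim\sum_j\|\tilde Pv_j\|_{L^\pp L^\qq}^2\,.
\end{equation}
{\bf Step 2: rescaling.} By interpolation $\|\nabla b\|_{L^\infty}\lesssim\delta^{-1}$. Cutting off $b-b(x_j)$ outside $B(x_j,2h)$, we find $b_j$ on $\R^d$ which equals $b$ on $B(x_j,h)$ and satisfies
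\[
\|\nabla^n(b_j-b(x_j))\|_{L^\infty}\lesssim c\,h^{-n}\,,\qquad n=0,1,2\,.
\]
Put $h_j:=b(x_j)h$, and let $\tilde b_j:=P_{\le\nu_j}b_j$ with $\nu_j:=\frac12(\lambda/h_j)^{1/2}$. Then $\|b_j-\tilde b_j\|_{L^\infty}\lesssim(\lambda h)^{-1}$, and
\[
(\pa_t+i\tilde b_j\Delta)\tilde Pv_j=\tilde PF_j+i(\tilde b_j\tilde P-\tilde Pb_j)\Delta v_j\,.
\]
By \eqref{comm0}, which holds on $\R^d$ as well, the last term has $\ell^2_jL^1L^2$ norm at most $C|I|(\lambda h)^{-1}\lambda^2\mathcal N=C\mathcal N$.

The change of variables $x=x_j+h_jx'$, $t=h_j^2t'/b(x_j)$ turns the frequency $\lambda$ into $\mu:=\lambda h_j$, and $I$ into an interval of length $\mu^{-1}$. If $c$ is small, it turns $\tilde b_j/b(x_j)$ into a function $\beta$ as in Theorem \ref{thm:BSS}. The estimate of that theorem is invariant under this scaling, up to powers of $A$. We apply it to each $\tilde Pv_j$, and conclude by \eqref{loc} and \eqref{sum}.
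\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, preprint (2024).

\bibitem{AH} C. Audiard, B. Haspot, \emph{Global well-posedness of the Euler-Korteweg system for small irrotational data}, Comm. Math. Phys. 351 (2017).

\bibitem{BC} H. Bahouri, J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999).

\bibitem{BBM} P. Baldi, M. Berti, R. Montalto, \emph{KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation}, Math. Ann. 359 (2014).

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, \emph{On the well-posedness for the Euler-Korteweg model in several space dimensions}, Indiana Univ. Math. J. 56 (2007).

\bibitem{BMM} M. Berti, A. Maspero, F. Murgante, \emph{Local well posedness of the Euler-Korteweg equations on $\T^d$}, J. Dynam. Differential Equations 33 (2021); arXiv:2007.11275.

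\bibitem{BSS} M. D. Blair, H. F. Smith, C. D. Sogge, \emph{On Strichartz estimates for Schr\"odinger operators in compact manifolds with boundary}, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0609455.

\bibitem{BSa} J. L. Bona, R. L. Sachs, \emph{Global existence of smooth solutions and stability of solitary waves for a generalized Boussinesq equation}, Comm. Math. Phys. 118 (1988).

\bibitem{BSm} J. L. Bona, R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London A 278 (1975).

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{CGIS} Y. Cacchi\`o, F. Giuliani, F. Iandoli, R. Scandone, \emph{Long time strong Sobolev instability for quasilinear NLS}, arXiv:2609.37593.

\bibitem{HO} N. Hayashi, T. Ozawa, \emph{On the derivative nonlinear Schr\"odinger equation}, Physica D 55 (1992).

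\bibitem{IT1} M. Ifrim, D. Tataru, \emph{Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schr\"odinger flow}, arXiv:2306.00570.

\bibitem{IT2} M. Ifrim, D. Tataru, \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, arXiv:2404.09970.

\bibitem{IKTo} H. Inci, T. Kappeler, P. Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226 (2013).

\bibitem{IKT} A. D. Ionescu, C. E. Kenig, D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008).

\bibitem{KTY} H. Kurabe, R. Takada, T. Yoshizawa, \emph{Lower bounds for the lifespan of solutions to the Euler-Korteweg equations}, arXiv:2609.21244.

\bibitem{OT} T. Ozawa, Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations 11 (1998).

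\bibitem{ST} G. Staffilani, D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations 27 (2002).

\end{thebibliography}

\end{document}
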